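\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,bm}
\newcommand{\q}{{\bf q}}
\newcommand{\kk}{{\bf k}}
\newcommand{\jj}{{\bf j}}
\newcommand{\vh}{\hat{\bf v}}
\newcommand{\that}{\hat{\bf t}}
\newcommand{\qh}{\hat{\bf q}}
\newcommand{\zh}{\hat{\bf z}}

\begin{document}
\title{Coulomb drag between interacting Fermi liquids:\\
the triangle function in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kubo theory of Coulomb drag reduces the transconductivity to one
three-point (``triangle'') function per layer. We obtain this function in
closed form for a disordered Landau Fermi liquid, at low frequency and long
wavelength. The result holds for any intralayer interaction strength, shape
of the Fermi line, elastic scattering kernel and classical magnetic field,
and for any ratio of the layer spacing $d$ to the mean free path $\ell$.
Written in terms of the induced density, it contains neither the
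quasiparticle velocity nor the Landau function. For a circular Fermi line it
is fixed by the nonlocal conductivity and the density derivative of the
mobility. The low-temperature transresistivity is then a single integral over
linear-response quantities, even when the relaxation time depends on energy.
The known ballistic and diffusive formulas are its two limits. We also find
that (i) for circular Fermi lines, intralayer interactions do not renormalize
the ballistic $T^2/d^4$ coefficient, (ii) a $T^2$ Hall drag persists for
$d\ll\ell$ if the mobility depends on density, and (iii) for nonconvex Fermi
lines the drag generically has a logarithmic peak as a function of the twist
angle.
\end{abstract}
\maketitle

\section{Introduction}

Two conducting sheets that are too far apart for tunneling still exchange
momentum, because each feels the density fluctuations of the other. A current
in layer 1 therefore induces a voltage in an open-circuited layer 2. At low
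temperature this Coulomb drag varies roughly as $T^2$~\cite{gramila}. It is
often measured in order to learn about electronic correlations. For that
purpose one has to know how it depends on the interactions inside each layer,
which are seldom weak.

The microscopic theory is due to Flensberg, Hu, Jauho and Kinaret~\cite{fhjk}
and to Kamenev and Oreg~\cite{ko}; see Ref.~\onlinecite{review} for a review.
They expressed the transconductivity through a current--density--density
correlation function $\bm\Delta$ of each layer. The difficulty lies in
evaluating $\bm\Delta$. For normal metals in nonquantizing fields, the closest
earlier results are of three kinds.
(i)~For independent electrons with a constant relaxation time $\tau$, one has
$\bm\Delta\propto\q\,{\rm Im}\chi$, where $\chi$ is the density response
function~\cite{js,zm,fhjk,ko}. Reference~\onlinecite{fhjk} found that this
fails if $\tau$ depends on energy, and concluded that the density response is
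then insufficient. For $d\ll\ell$ and a circular Fermi line, the energy
dependence was later shown to drop out as $T\to0$~\cite{ntgo,carrega,ap}.
(ii)~For $d\gg\ell$ a local Ohm's law gives
$\bm\Delta\propto(d\sigma/dn)\,\q\,{\rm Im}\chi$~\cite{nas,voss,gmvo}. This
regime was recently treated with the nonlinear sigma model~\cite{lev26}.
(iii)~In a clean liquid that equilibrates in the frame moving with the
current, Galilean invariance again gives
$\bm\Delta\propto\q\,{\rm Im}\chi$~\cite{cal}.
Otherwise, intralayer correlations have mostly been treated by inserting model
response functions or local-field factors into the constant-$\tau$
formula~\cite{us,hwang,asgari}. None of these results determines $\bm\Delta$
for an interacting, disordered layer at arbitrary $d/\ell$.

Here we solve that problem within Landau's theory, that is, to all orders in
the intralayer interaction and to leading order in $1/k_Fd$, $1/k_F\ell$ and
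$T\tau$. The method is to expand the response of a layer in the frequency of
the applied potential, keeping its amplitude arbitrary, and to use the density
as the independent variable. The quasiparticle velocity and the Landau
function then disappear from the kinetic equation. Cancellations of this kind
are familiar in linear response, from Pippard's geometric theory of sound
attenuation~\cite{pippard} and from the work of Prange and
Kadanoff~\cite{pk}. What is new, to our knowledge, is the resulting formula
for the three-point function, Eq.~(\ref{main}), and its reduction to linear
response, Eq.~(\ref{iso}).

Several explicit results follow. For circular Fermi lines we obtain the
longitudinal and Hall drag throughout the ballistic--diffusive crossover,
Eq.~(\ref{drag}), including the constant under the low-temperature logarithm.
The ballistic coefficient previously derived in the random phase approximation
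(RPA) turns out to hold for any interaction strength. For other Fermi lines
the ballistic drag is determined by the points where the line is tangent to
the transferred momentum. For independent electrons we also express
$\bm\Delta$ through $\chi$ at all frequencies small compared with $E_F$.

Section~\ref{sec:general} rewrites the Kubo result in a convenient form, and
Sec.~\ref{sec:triangle} derives the triangle function.
Section~\ref{sec:cases} treats the circular Fermi line, the ballistic and
diffusive limits, and Hall drag. Section~\ref{sec:freq} deals with finite
frequencies, and Sec.~\ref{sec:disc} with the limitations of the theory.
Technical steps are collected in the appendices.

\section{General formula for the transresistivity}
\label{sec:general}

We set $\hbar=k_B=1$ and work with particle currents and forces. The
electrical transresistivity is thus our $\rho_D$ divided by the product of the
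carrier charges. The bare interactions within and between the layers are
$V=2\pi e^2/q$ and $V_{12}=Ve^{-qd}$. Each layer has inversion symmetry, and
the impurities in the two layers are uncorrelated.

Let the total (external plus Hartree) potential energy in a layer be
$\phi=\phi_q e^{i\q\cdot{\bf r}-i\omega t}+{\rm c.c.}$ It induces a density
wave of amplitude $n_q$ and, in second order, a dc current:
\begin{equation}
n_q=\chi(\q,\omega)\,\phi_q,\qquad
\overline{\jj}=\bm\Delta(\q,\omega)\,|\phi_q|^2 .
\label{defs}
\end{equation}
A bar denotes the average over space and time. Up to a sign, which cancels
below, $\bm\Delta$ is the triangle function of Ref.~\onlinecite{fhjk}; its
identification with the rectification coefficient is due to
Ref.~\onlinecite{ko}. We take from Refs.~\onlinecite{fhjk,ko} the dc
transconductivity, in the form valid in a perpendicular field $B$ (Eq.~(5) of
Ref.~\onlinecite{gmvo} and the Onsager relation following it):
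\begin{align}
\sigma_{21}^{\alpha\beta}&=\frac1{16\pi T}\int\!\frac{d^2q}{(2\pi)^2}
\int_{-\infty}^{\infty}\!\frac{d\omega\,|U_{12}|^2}{\sinh^2(\omega/2T)}\,
\Delta_2^\alpha(\q,\omega;B)\,\Delta_1^\beta(\q,\omega;-B),
\label{kubo}\\
U_{12}&=\frac{V_{12}}{(1-V\chi_1)(1-V\chi_2)-V_{12}^2\chi_1\chi_2}.
\end{align}
The derivation of Eq.~(\ref{kubo}) factorizes averages between the layers, but
does not use Wick's theorem within a layer. It therefore applies to
interacting layers, with $\chi_i$ and $\bm\Delta_i$ the exact responses to the
total potential. The formula is exact to second order in $V_{12}$, and it
includes the screening chains to all orders.

Let $\sigma$ be the dc conductivity tensor of a layer, and $\rho=\sigma^{-1}$.
We define a vector ${\bf R}$ by
\begin{equation}
\bm\Delta=2\omega\,|\chi|^2\,\sigma{\bf R}.
\label{Rdef}
\end{equation}
Then $2\omega|n_q|^2{\bf R}=\rho\,\overline{\jj}$ is the dc force equivalent
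to the density wave. The drag resistivity is
$\rho_D=-\rho_{21}=\rho_2\sigma_{21}\rho_1$. Using
$\sigma(-B)=\sigma(B)^{\rm T}$ and $\chi(-B)=\chi(B)$, we find
\begin{equation}
\rho_D^{\alpha\beta}=\frac1{4\pi T}\int\!\frac{d^2q}{(2\pi)^2}
\int_{-\infty}^{\infty}\!\frac{d\omega\,\omega^2|\chi_{12}|^2}
{\sinh^2(\omega/2T)}\,R_2^\alpha(B)\,R_1^\beta(-B),
\label{rhoD}
\end{equation}
where
\begin{equation}
\chi_{12}=U_{12}\chi_1\chi_2=
\frac{V_{12}}{(V-\chi_1^{-1})(V-\chi_2^{-1})-V_{12}^2}
\label{chi12}
\end{equation}
is the interlayer density response. A similar rearrangement was used in
Ref.~\onlinecite{us}. The integrals are restricted to $q\lesssim1/d$ and
$|\omega|\lesssim T$, so we need $\chi^{-1}$ and ${\bf R}$ for $q\ll k_F$ and
small $\omega$.

\section{Triangle function of an interacting layer}
\label{sec:triangle}

We now drop the layer index. The layer is a normal Fermi liquid with
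degeneracy $g$ and $k_F\ell\gg1$, described by Landau's kinetic
equation~\cite{pn}. The temperature is low enough for inelastic collisions to
be negligible. The range of the impurity potential is short compared with $d$,
so that the scattering probability depends only on the local density. The
magnetic field does not quantize the spectrum, and Berry-phase and
skew-scattering effects are omitted.

\subsection{Fermi line and collision operator}

The quasiparticle energy $\varepsilon_{\kk}[f]$ is a local functional of the
distribution $f$. It includes all intralayer interactions except the Hartree
potential, which is part of $\phi$. In the ground state of density $n$, let
$\xi(\kk;n)=\varepsilon_{\kk}-\mu(n)$. A prime will denote $d/dn$.

We assume that the Fermi line $\xi=0$ is smooth, and write
$\partial_{\kk}\xi=v\vh$ with $|\vh|=1$. The tangent is $\that=\zh\times\vh$,
and $s$ is the arc length along $\that$. When the density increases by $dn$,
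the line moves along its normal by $u\,dn$, where $u=-\partial_n\xi/v$. For
functions on the line we use the bilinear form
\begin{equation}
\langle a_1,a_2\rangle=g\oint\frac{ds}{(2\pi)^2}\,a_1a_2
=g\int\frac{d^2k}{(2\pi)^2}\,\delta(\xi)\,v\,a_1a_2 .
\end{equation}
Particle counting gives $\langle u,1\rangle=1$, and the divergence theorem
gives $\langle\vh,1\rangle=0$.

Impurities scatter quasiparticles at the rate
$W\delta(\varepsilon_{\kk}-\varepsilon_{\kk'})$, where $W>0$ is symmetric and
includes all many-body corrections. With $w(s,s_1;n)=W/v(s)v(s_1)$ we define
\begin{equation}
(Ca)(s)=g\oint\frac{ds_1}{(2\pi)^2}\,w(s,s_1;n)\,[a(s)-a(s_1)].
\end{equation}
The operator $C$ is symmetric and nonnegative, and it annihilates only the
constants. Its eigenvalues are inverse lengths. We write $\ell$ for the
transport mean free path and $\tau=\ell/v$.

\subsection{Kinetic equation at low frequency}

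With $b$ equal to the carrier charge times $B$, Landau's equation reads
\begin{gather}
\partial_tf+\{f,\varepsilon[f]+\phi\}=I[f],
\label{landau}\\
\{a_1,a_2\}=\nabla a_1\cdot\partial_{\kk}a_2-\partial_{\kk}a_1\cdot\nabla a_2
+b\,\zh\cdot(\partial_{\kk}a_1\times\partial_{\kk}a_2).\nonumber
\end{gather}
Let $\phi$ be periodic in space and time, with frequency $\omega$ and
arbitrary amplitude. For $\omega\to0$ the layer is locally in its ground
state, and $\mu(n)+\phi$ is uniform. At finite $\omega$, let $n({\bf r},t)$ be
the \emph{actual} density, and measure the distribution from local
equilibrium~\cite{pn}:
\begin{equation}
f=\Theta(-\tilde\xi)+\delta(\tilde\xi)\,\psi,\qquad
\tilde\xi=\varepsilon[f]-\mu(n).
\label{ansatz}
\end{equation}
The quantities $\psi$, $\tilde\xi-\xi(\kk;n)$ and $\nabla(\mu+\phi)$ are all of
order $\omega$. Put $\Psi=\psi+\mu(n)+\phi$, and note that
$\varepsilon[f]+\phi=\tilde\xi+\mu+\phi$. Up to terms of order $\omega^2$, the
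three parts of Eq.~(\ref{landau}) are
\begin{align}
\partial_tf&=\partial_t\Theta(-\xi)=\delta(\xi)\,v\,u\,\partial_tn,\nonumber\\
\{f,\varepsilon[f]+\phi\}&=\delta(\xi)\{\mu+\phi,\xi\}+\delta(\xi)\{\psi,\xi\}
=\delta(\xi)\{\Psi,\xi\},\\
I[f]&=-\delta(\xi)\,v\,C\psi=-\delta(\xi)\,v\,C\Psi .\nonumber
\end{align}
On the Fermi line $\partial_{\kk}\xi=v\vh$ and $\nabla\xi=-vu\nabla n$. Every
term is thus proportional to $v$, which cancels:
\begin{equation}
(L-b\,\partial_s+C)\,\Psi=-u\,\partial_tn,\qquad
L=\vh\cdot\nabla+u\,\nabla n\cdot\partial_{\kk}.
\label{geom}
\end{equation}
The particle current, backflow included, is
$g\int f\,\partial_{\kk}\varepsilon[f]\,d^2k/(2\pi)^2$. The first term of
Eq.~(\ref{ansatz}) contributes a total derivative, so
\begin{equation}
\jj=\langle\vh,\Psi\rangle .
\label{current}
\end{equation}

It remains to impose that $f$ has density $n$. Let $\delta k(s)$ be the normal
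displacement of the Fermi line relative to the ground state of density $n$;
the condition is $\langle1,\delta k\rangle=0$. The quasiparticle energy shifts
by $F\delta k$, where $F$ is the symmetric integral operator whose kernel is
the Landau function. Equation~(\ref{ansatz}) then gives
$(v+F)\delta k=\psi$. Differentiating the ground-state condition
$\varepsilon=\mu(n)$ with respect to $n$ gives $(v+F)u=\mu'$. Hence
\begin{equation}
\langle u,\psi\rangle=\langle(v+F)u,\delta k\rangle
=\mu'\langle1,\delta k\rangle=0,
\end{equation}
or
\begin{equation}
\mu(n)+\phi=\langle u,\Psi\rangle .
\label{constraint}
\end{equation}
Equations~(\ref{geom}), (\ref{current}) and (\ref{constraint}) are closed, and
neither $v$ nor $F$ appears in them.

\subsection{Linear response}

To first order in the amplitude, Eq.~(\ref{geom}) gives
$\Psi_q=i\omega n_qh_{\q}$, where $h_{\q}(s)$ solves
\begin{equation}
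(i\q\cdot\vh-b\,\partial_s+C)\,h_{\q}=u .
\label{h}
\end{equation}
For $\q\ne0$ the solution is unique: a homogeneous solution obeys
$\langle h^*,Ch\rangle=0$, so it is constant, and hence zero. Inversion
symmetry gives $h_{\q}(-\kk)=h_{-\q}(\kk)=h_{\q}^*(\kk)$. The product of
$h_{\q}$ with any real even function of $\kk$ therefore has a real integral.
From Eq.~(\ref{constraint}),
\begin{equation}
\chi^{-1}=-\mu'+i\omega\gamma(\q),\qquad
\gamma(\q)=\langle u,h_{\q}\rangle .
\label{chi}
\end{equation}

The electrochemical force $-\nabla(\mu+\phi)$ has amplitude
$\omega n_q\gamma\,\q$, and the current has amplitude
$i\omega n_q\langle\vh,h_{\q}\rangle$. They are related by the static nonlocal
conductivity $\sigma_{\q}$. Integrating Eq.~(\ref{h}) over the Fermi line gives
$i\q\cdot\langle\vh,h_{\q}\rangle=1$, so that
\begin{equation}
\gamma\,\sigma_{\q}\,\q=i\langle\vh,h_{\q}\rangle,\qquad
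\gamma=\frac1{\q\cdot\sigma_{\q}\,\q}.
\label{sigmaq}
\end{equation}

We also need the vector mean free path $\bm\Lambda(s;n)$ of the uniform layer.
It is the odd solution of the adjoint equation, and it determines the dc
conductivity:
\begin{equation}
(b\,\partial_s+C)\,\bm\Lambda=\vh,\qquad
\sigma^{\alpha\beta}=\langle\Lambda^\alpha,\hat v^\beta\rangle .
\label{Lambda}
\end{equation}

\subsection{Quadratic response}

The dc current can be found without solving Eq.~(\ref{geom}) to second order.
We evaluate $\bm\Lambda$ at the local density and use Eqs.~(\ref{current}),
(\ref{Lambda}) and (\ref{geom}) in turn:
\begin{equation}
\jj=\langle\bm\Lambda,(-b\,\partial_s+C)\Psi\rangle
=-\langle\bm\Lambda,u\rangle\,\partial_tn-\langle\bm\Lambda,L\Psi\rangle .
\end{equation}
The first term vanishes, because $\bm\Lambda$ is odd and $u$ is even. After
averaging over space, $L$ is antisymmetric (Appendix~\ref{app:L}). Since
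$\bm\Lambda$ depends on position only through $n$, we obtain
\begin{equation}
\overline{j^\alpha}=\overline{\langle L\Lambda^\alpha,\Psi\rangle}
=\overline{\partial_\beta n\,\langle X^{\alpha\beta},\Psi\rangle},
\label{pump}
\end{equation}
where repeated indices are summed and
\begin{equation}
X^{\alpha\beta}=\hat v^\beta\,\partial_n\Lambda^\alpha
+u\,\frac{\partial\Lambda^\alpha}{\partial k_\beta}
=\hat v^\beta\,D_n\Lambda^\alpha+u\,\hat t^\beta\,\partial_s\Lambda^\alpha .
\label{X}
\end{equation}
Here $D_n=\partial_n+u\,\vh\cdot\partial_{\kk}$ follows the Fermi line as it
moves. The second form shows that $X$ does not depend on how $\bm\Lambda$ is
extended away from the line.

Equation~(\ref{pump}) holds to first order in $\omega$ and to all orders in
the amplitude. A uniform part of $\Psi$ contributes only a total gradient. To
second order in the amplitude we may therefore insert the linear solution:
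\begin{equation}
\overline{j^\alpha}=(iq_\beta n_q)^*\,i\omega n_q\,
\langle X^{\alpha\beta},h_{\q}\rangle+{\rm c.c.}
=2\omega|n_q|^2\,q_\beta\langle X^{\alpha\beta},h_{\q}\rangle .
\end{equation}
In the last step we used that $X$ is real and even. Comparison with
Eqs.~(\ref{defs}) and (\ref{Rdef}) gives our main result,
\begin{equation}
\boxed{\;\Delta^\alpha=2\omega|\chi|^2\,q_\beta
\langle X^{\alpha\beta},h_{\q}\rangle,\qquad
R^\alpha(\q)=\rho^{\alpha\kappa}\,q_\beta
\langle X^{\kappa\beta},h_{\q}\rangle .\;}
\label{main}
\end{equation}

The vector ${\bf R}$ depends only on the Fermi lines and the kernels $w$ at
neighboring densities. It is the same as for a noninteracting gas with the
same lines and kernels. Apart from these data, intralayer interactions enter
the drag~(\ref{rhoD}) only through the thermodynamic derivatives $\mu_i'$ in
$\chi_{12}$.

We derived Eqs.~(\ref{chi}) and (\ref{main}) for $\omega\to0$ at fixed $q$.
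The drag integral also samples $q\to0$, where $\omega$ exceeds the diffusion
rate. Both equations remain valid there, provided $|\chi|^2$ is evaluated at
the frequency $\omega$, as written. Indeed, for $q\ell\ll1$ and
$\omega\tau\ll1$ the layer obeys $\jj=-\sigma(n)\nabla(\mu+\phi)$. For any
ratio of $\omega$ to the diffusion rate, this law gives Eq.~(\ref{chi}) with
$\gamma=1/(\q\cdot\sigma\q)$, and~\cite{voss}
\begin{equation}
\bm\Delta=-2\sigma'\q\,{\rm Im}\chi=2\omega|\chi|^2\gamma\,\sigma'\q .
\label{local}
\end{equation}
This is also the small-$q$ limit of Eq.~(\ref{main}). In that limit $h_{\q}$
is dominated by its constant part $\gamma$, and
$\langle X,1\rangle=\sigma'$ (Appendix~\ref{app:L}). The two ranges of
validity overlap, and for $T\tau\ll1$ they cover the whole integral.

\section{Explicit results}
\label{sec:cases}

\subsection{Circular Fermi line}

For an isotropic layer $n=gk_F^2/4\pi$, $u=1/N$ with $N=gk_F/2\pi$, and
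$C\vh=\vh/\ell$. The dispersion and the angular dependence of $w$ are
arbitrary. We introduce the zero-field resistivity $\rho_0=2/N\ell$ and the
inverse mobility $\lambda$:
\begin{equation}
\lambda=\frac{k_F}{\ell}=n\rho_0,\qquad
\lambda'=(1-p)\rho_0,\qquad p=-\frac{d\ln\rho_0}{d\ln n}.
\end{equation}
A parabolic band with constant $\tau$ has $p=1$.

Let $M$ be the matrix defined by $M{\bf a}=\lambda{\bf a}+b\,\zh\times{\bf a}$.
Since $\partial_s\kk=\zh\times\vh$,
\begin{equation}
(b\,\partial_s+C)\,\kk=M\vh .
\label{Mk}
\end{equation}
Hence $\bm\Lambda=M^{-1}\kk$ and $\rho=M/n$. The first form of Eq.~(\ref{X})
gives
$X^{\alpha\beta}=u(M^{-1})^{\alpha\beta}-\lambda'(M^{-2}\kk)^\alpha\hat v^\beta$,
and therefore
\begin{equation}
n{\bf R}=\gamma\,\q-\lambda'M^{-1}\langle\kk\,(\q\cdot\vh),h_{\q}\rangle .
\end{equation}
To find the last bracket, we multiply Eq.~(\ref{h}) by $\kk$ and integrate.
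With Eq.~(\ref{Mk}) and $\langle\kk,u\rangle=0$, this gives
$i\langle\kk\,(\q\cdot\vh),h_{\q}\rangle+M\langle\vh,h_{\q}\rangle=0$.
Equation~(\ref{sigmaq}) now yields
\begin{equation}
\boxed{\;{\bf R}=\frac{(1-\lambda'\sigma_{\q})\,\q}{n\;\q\cdot\sigma_{\q}\,\q},
\qquad
\bm\Delta=-2\,{\rm Im}\chi\;M^{-1}(1-\lambda'\sigma_{\q})\,\q .\;}
\label{iso}
\end{equation}
The three-point function has been reduced to linear-response quantities.

Equation~(\ref{iso}) expresses a balance of average forces,
\begin{equation}
M\,\overline{\jj}=-\overline{\delta n\,\nabla\phi}
-\lambda'\,\overline{\delta n\,\delta\jj}.
\end{equation}
The first term is the momentum absorbed from the wave. By itself it gives the
constant-$\tau$ result, known in acoustics as the Weinreich
relation~\cite{weinreich}. The second term arises because the wave modulates
the impurity friction $\lambda(n)\jj$.

Write $\sigma_{\q}\qh=\sigma_L\qh+\sigma_T\,\zh\times\qh$, where $\sigma_L$ is
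even and $\sigma_T$ is odd in $B$, and define
\begin{equation}
z(q)=\frac{1-\lambda'(\sigma_L+i\sigma_T)}{\sigma_L}.
\label{z}
\end{equation}
Then $nq\,{\bf R}={\rm Re}\,z\;\qh+{\rm Im}\,z\;\zh\times\qh$, and reversing
$B$ conjugates $z$. The angular average of $R_2^x(B)R_1^x(-B)+iR_2^y(B)R_1^x(-B)$
is therefore $z_1z_2/2n_1n_2q^2$. The frequency integral in Eq.~(\ref{rhoD}) is
done in Appendix~\ref{app:T}. Up to terms that vanish faster than $T^2$,
\begin{equation}
\boxed{\;\rho_D^{xx}+i\rho_D^{yx}=\frac{T^2}{6n_1n_2}
\int_{q_T}^\infty\frac{dq}{q}\;\chi_{12}(q)^2\,z_1(q)\,z_2(q).\;}
\label{drag}
\end{equation}
Here $\chi_{12}(q)$ is Eq.~(\ref{chi12}) with $\chi_i^{-1}=-\mu_i'$, and
\begin{equation}
q_T^2=a_0\,T\,c\left(\frac1{\sigma_1^{xx}}+\frac1{\sigma_2^{xx}}\right),\qquad
c=\frac1{4\pi e^2d+\mu_1'+\mu_2'},\qquad a_0\approx1.42 .
\label{qT}
\end{equation}
The constant $e^2c$ is the interlayer capacitance per unit area. The upper
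limit of the integral stands for any wave vector with $1/d\ll q\ll k_F$.

Appendix~\ref{app:sigma} gives $\sigma_L$ at $B=0$ for any kernel. For
angle-independent scattering it gives both $\sigma_L$ and $\sigma_T$ at any
$B$. In the latter case, to first order in $B$,
\begin{equation}
z=\rho_0\left[p+\frac{S-1}2+i(1-p)\,\frac{\ell}{r_c}\,\frac{S+1}{2S^2}\right],
\qquad S=\sqrt{1+q^2\ell^2},
\label{zexp}
\end{equation}
where $r_c=k_F/b$ is the signed cyclotron radius.

\subsection{Ballistic limit ($d\ll\ell$)}
\label{sec:ballistic}

We set $B=0$ and return to a general Fermi line. As $q\ell\to\infty$, the even
part of $h_{\q}$ tends to $\pi u\,\delta(\q\cdot\vh)$. This selects the points
$s_a$ at which the line is tangent to $\q$. With the curvature $K$ defined by
$\partial_s\vh=K\that$, Eqs.~(\ref{X}) and (\ref{main}) give
\begin{equation}
{\bf R}(\qh)=\frac g{4\pi}\sum_a\frac{u_a^2}{|K_a|}\,(\qh\cdot\that_a)\;
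\rho\,\partial_s\bm\Lambda(s_a).
\label{Rball}
\end{equation}
This is independent of $|\q|$ and of the overall strength of the disorder.

For $d\gg|\mu_i'|/e^2$ we have $\chi_{12}=q/(4\pi e^2\sinh qd)$. The integrals
needed in Eq.~(\ref{rhoD}) are
$\int_{-\infty}^\infty d\omega\,\omega^2/\sinh^2(\omega/2T)=8\pi^2T^3/3$ and
$\int_0^\infty dx\,x^3/\sinh^2x=3\zeta(3)/2$. Thus
\begin{equation}
\rho_D^{\alpha\beta}=\frac{\zeta(3)\,T^2}{32\pi^2e^4d^4}
\oint\frac{d\qh}{2\pi}\;R_2^\alpha(\qh)\,R_1^\beta(\qh).
\label{ball}
\end{equation}
We have omitted the region $q\lesssim1/\ell$, whose relative weight is of
order $(d/\ell)^2\ln(1/q_T\ell)$.

For a circle, ${\bf R}=\qh/nN$, and
\begin{equation}
\rho_D=\frac{\zeta(3)\,T^2}{64\pi\,e^4d^4\sqrt{g_1g_2}\,(n_1n_2)^{3/2}} .
\label{universal}
\end{equation}
This is the RPA result~\cite{js,fhjk,ko}, in the form given by Amorim and
Peres for an arbitrary isotropic band (Eq.~(22) of Ref.~\onlinecite{ap}). We
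have shown that it holds however strong the intralayer interaction is. A
related independence of the effective mass was noticed for composite
fermions~\cite{bkm}.

The golden rule provides an independent check. In a clean liquid the static
density vertex of a quasiparticle is $1/(1+F_0)$, and $\chi=-\nu/(1+F_0)$,
where $\nu=N/v$ and $F_0$ is the Landau parameter. The interlayer scattering
amplitude is therefore $\chi_{12}/\nu_1\nu_2$. Its square multiplies one
phase-space factor $\nu_i\omega/v_iq$ for each layer. The product is
$\chi_{12}^2\omega^2/N_1N_2q^2$, from which $v_i$ and $F_0$ have cancelled. It
reproduces Eq.~(\ref{universal}), and requires only $T\ll v/d$.

Equation~(\ref{drag}) also supplies the corrections in $d/\ell$. For
angle-independent scattering, Eq.~(\ref{zexp}) gives
$Nz\simeq q+(2p-1)/\ell$ at large $q$. To first order in $d/\ell$,
Eq.~(\ref{universal}) is thus multiplied by
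\begin{equation}
1+\frac{\pi^2}{9\zeta(3)}\sum_{i=1,2}(2p_i-1)\,\frac d{\ell_i}.
\end{equation}
The density dependence of the mobility, absent in the strict ballistic limit,
returns at this order and decides the sign of the correction.

Drag between elliptical Fermi lines has been studied before~\cite{phos}.
Nonconvex lines bring two further effects. First, if $w$ is constant then
$\bm\Lambda=\ell\vh$, and Eq.~(\ref{Rball}) is purely geometric:
\begin{equation}
{\bf R}=\frac g{4\pi}\,Y^{-1}\qh\sum_au_a^2\,{\rm sgn}K_a,\qquad
Y^{\alpha\beta}=\langle\hat v^\alpha,\hat v^\beta\rangle .
\end{equation}
Convex and concave arcs contribute with opposite signs.

Second, for a generic kernel $\partial_s\bm\Lambda$ does not vanish at an
inflection point $s_0$. Near that point the tangent turns through the angle
$\varphi=K_1(s-s_0)^2/2$, where $K_1=\partial_sK(s_0)$. If $\qh$ makes a small
angle $\varphi$ with $\that(s_0)$, and $K_1\varphi>0$, there are two nearby
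tangent points with $|K_a|=(2K_1\varphi)^{1/2}$. Their contributions to
Eq.~(\ref{Rball}) add, so ${\bf R}\propto|\varphi|^{-1/2}$ on one side of the
inflection direction. For identical layers twisted by a small angle
$\vartheta$, Eq.~(\ref{ball}) then contains
\begin{equation}
\int_0\frac{d\varphi}{\sqrt{\varphi(\varphi+|\vartheta|)}}
\simeq\ln\frac1{|\vartheta|},
\end{equation}
with a positive semidefinite tensor coefficient. The drag has a logarithmic
peak at alignment. The peak is rounded when $\vartheta$ is so small that the
width of the delta function in $h_{\q}$ matters.

\subsection{Diffusive limit ($d\gg\ell$)}

For circular Fermi lines at $B=0$ and $q\ell\ll1$, Eq.~(\ref{z}) gives
$z=p\rho_0$. With logarithmic accuracy,
\begin{equation}
\rho_D=\frac{c^2T^2}{12n_1n_2}\,p_1p_2\,\rho_{0,1}\rho_{0,2}\,
\ln\frac1{(q_Td)^2}.
\end{equation}
For $p_i=1$ and strong screening this is the known $T^2\ln T$
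law~\cite{zm,ko,lev26}. The factors $p_i$ are those predicted by the local
law~(\ref{local}).

If the conductivity of a layer decreases with density, then $p<0$, and $z(q)$
changes sign. For angle-independent scattering the zero lies at
$q\ell=2\sqrt{p(p-1)}$. When $p_1p_2<0$, the drag between two electron layers
is positive for $d\ll\ell$ and negative for $d\gg\ell$.
Equation~(\ref{drag}) describes the whole reversal.

\subsection{Hall drag}

By Eqs.~(\ref{z}) and (\ref{drag}), the Hall drag of order $T^2$ is governed
by ${\rm Im}\,z=-\lambda'\sigma_T/\sigma_L$. It vanishes at every $d/\ell$ if
both mobilities are independent of density. For $q\ell\gg1$,
Eq.~(\ref{zexp}) gives ${\rm Re}\,z=q/N$ and
${\rm Im}\,z=(1-p)/Nq\ell r_c$. Up to logarithms, the weak-field Hall ratio of
a ballistic sample is thus
\begin{equation}
\frac{\rho_D^{yx}}{\rho_D^{xx}}\sim\sum_{i=1,2}(1-p_i)\,
\frac{d^2}{\ell_i\,r_{c,i}} .
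\end{equation}
Hu~\cite{hu} showed that an energy-dependent $\tau$ produces a Hall ratio
proportional to $T^2$ at leading order in $d/\ell$. The present term contains
no power of $T$, and so dominates at low temperature.

\section{Finite frequency response of independent electrons}
\label{sec:freq}

The model of Ref.~\onlinecite{fhjk} has no Landau interaction. For it the
reduction to linear response can be carried out at any $\omega\tau$ and
$\omega/vq$, provided $q\ll k_F$ and $\omega,T\ll E_F$. This also gives a
separate check of Eq.~(\ref{iso}).

Take an isotropic band, $B=0$, and an arbitrary $\lambda(\varepsilon)$, and
write $\lambda_\varepsilon=d\lambda/d\varepsilon$. The function
$\bm\Lambda=\kk/\lambda(\varepsilon)$ satisfies $C\bm\Lambda=\vh$ on every
energy shell. We multiply the Boltzmann equation by $\bm\Lambda$, integrate
over $\kk$, and average. The terms $\partial_tf$ and $\nabla f$ drop out, and
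the collision term gives $-\overline{\jj}$. Integrating the force term by
parts, we find to second order
\begin{equation}
\overline{j^\alpha}=-\frac1\lambda\,\overline{\delta n\,\partial_\alpha\phi}
+\frac{\lambda_\varepsilon}{\lambda^2}\,
\overline{P^{\alpha\beta}\partial_\beta\phi},\qquad
P^{\alpha\beta}=g\int\!\frac{d^2k}{(2\pi)^2}\,k^\alpha v\hat v^\beta\,\delta f .
\end{equation}
Here $\delta f$ is the first-order distribution, which is concentrated at the
Fermi energy. The linearized momentum balance is
\begin{equation}
\lambda(1+\tau\partial_t)\,\delta j^\alpha+\partial_\beta P^{\alpha\beta}
=-n\,\partial_\alpha\phi .
\end{equation}
It gives $\overline{P^{\alpha\beta}\partial_\beta\phi}
=\lambda\,\overline{\phi(1+\tau\partial_t)\delta j^\alpha}$. By continuity,
$\delta\jj_q=\omega\chi\phi_q\,\q/q^2$. Therefore
\begin{equation}
\bm\Delta=-\frac{2\q}\lambda\left\{{\rm Im}\chi
-\frac{\lambda_\varepsilon\,\omega}{q^2}\,
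{\rm Re}\left[(1-i\omega\tau)\chi\right]\right\}.
\label{allfreq}
\end{equation}

As $\omega\to0$ we have ${\rm Re}\chi=-\nu$ and
$\lambda_\varepsilon=\nu\lambda'$, and Eq.~(\ref{allfreq}) reduces to
Eq.~(\ref{iso}). For $\tau\to\infty$ and a parabolic band of mass $m$, the
braces become
\begin{equation}
{\rm Im}\chi\left[1+\frac{m\omega^2}{q^2}\,
\frac{d\ln\tau}{d\varepsilon}\right].
\end{equation}
This is the long-wavelength form of the ``transport polarization'' of
Ref.~\onlinecite{fhjk}. An energy-dependent $\tau$ does spoil the
proportionality of $\bm\Delta$ to ${\rm Im}\chi$, as found there. For
$q\ll k_F$ and $T\ll E_F$, however, the complex function $\chi$ and the Fermi
level values of $\tau$, $\lambda$ and $\lambda_\varepsilon$ still determine
$\bm\Delta$.

\section{Discussion and Conclusions}
\label{sec:disc}

We have evaluated the triangle function of a disordered Fermi liquid without
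expanding in the intralayer interaction or in $d/\ell$. Equation~(\ref{main})
requires only two linear equations on the Fermi line, Eqs.~(\ref{h}) and
(\ref{Lambda}). The constant-$\tau$, ballistic and diffusive results are
special cases.

For circular Fermi lines, Eq.~(\ref{drag}) has no adjustable parameter. The
compressibility can be obtained from capacitance, $\lambda'$ from the gate
dependence of the mobility, and $\sigma_L$ from surface acoustic waves. The
formula also constrains the interpretation of drag experiments. For
$k_Fd\gg1$ and $T\tau\ll1$, a heavy quasiparticle mass or large Landau
parameters cannot enhance the drag, except through these three measurable
quantities.

The result has three limitations. First, it keeps only the leading order in
$q/k_F$ and $1/k_F\ell$. It makes no prediction for $k_Fd\sim1$, and it omits
weak localization and other interference corrections. Second, the interacting
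theory is a low-frequency one. It does not describe plasmon-assisted drag or
the hydrodynamic regime~\cite{cal}. Third, we have not gone beyond
Eq.~(\ref{kubo}) in the interlayer coupling. The exchange of three or more
screened lines, interlayer pairing fluctuations and correlated disorder are
all left out. In particular, the third-order term of Levchenko and
Kamenev~\cite{lk} does not vanish at $T=0$, and overtakes the contribution
calculated here at the lowest temperatures in disordered samples. Our
low-temperature limits refer to the contribution~(\ref{kubo}).

\appendix

\section{Properties of $L$ and $X$}
\label{app:L}

Let $\{\,,\}_0$ be the bracket of Eq.~(\ref{landau}) at $b=0$. On the surface
$\xi(\kk;n({\bf r}))=0$ we have $vLa=\{a,\xi\}_0$. Since $\{\xi,\xi\}_0=0$,
the operator $L$ differentiates only along this surface. For functions
periodic in ${\bf r}$,
\begin{equation}
\int\!d^2r\,\left[\langle a_1,La_2\rangle+\langle La_1,a_2\rangle\right]
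=g\int\frac{d^2r\,d^2k}{(2\pi)^2}\,\{a_1a_2\,\delta(\xi),\xi\}_0=0,
\end{equation}
because a Poisson bracket is a divergence in phase space. This is the
antisymmetry used in Eq.~(\ref{pump}).

Next, extend $\bm\Lambda$ smoothly into the Fermi sea. The divergence theorem
gives
\begin{equation}
\sigma^{\alpha\beta}=\langle\Lambda^\alpha,\hat v^\beta\rangle
=g\int\frac{d^2k}{(2\pi)^2}\,\Theta(-\xi)\,
\frac{\partial\Lambda^\alpha}{\partial k_\beta}.
\end{equation}
We differentiate with respect to $n$, using
$\partial_n\Theta(-\xi)=\delta(\xi)vu$, and apply the divergence theorem once
more:
\begin{equation}
\frac{d\sigma^{\alpha\beta}}{dn}
=\Big\langle u,\frac{\partial\Lambda^\alpha}{\partial k_\beta}\Big\rangle
+\langle\hat v^\beta,\partial_n\Lambda^\alpha\rangle
=\langle X^{\alpha\beta},1\rangle .
\end{equation}

\section{Frequency integral at low temperature}
\label{app:T}

After the angular integration, Eq.~(\ref{rhoD}) reads
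\begin{equation}
\rho_D^{xx}+i\rho_D^{yx}=\frac1{16\pi^2Tn_1n_2}
\int_{-\infty}^\infty\!\frac{d\omega\,\omega^2J(\omega)}{\sinh^2(\omega/2T)},
\qquad J=\int_0^\infty\frac{dq}q\,|\chi_{12}(q,\omega)|^2z_1z_2 .
\end{equation}
We split $J$ at a wave vector $Q\ll1/d,\,1/\ell$, and let $\omega\to0$ before
$Q\to0$. For $q>Q$ the static limit can be taken directly.

For $q<Q$ we have $z_i\to z_i(0)$ and $\gamma_i=1/q^2\sigma_i^{xx}$.
Equations~(\ref{chi12}) and (\ref{chi}) give
\begin{equation}
\chi_{12}^{-1}=c^{-1}-i\omega(\gamma_1+\gamma_2)-\omega^2\gamma_1\gamma_2/V,
\end{equation}
with relative corrections to each term that vanish with $Q$. In
$|\chi_{12}|^{-2}$, the product of the first and last terms is smaller than
$\omega^2(\gamma_1+\gamma_2)^2$ by a factor of order $1/cV$, which also
vanishes with $Q$. Thus
\begin{equation}
|\chi_{12}|^{-2}=c^{-2}\left(1+\frac{q_\omega^4}{q^4}\right)
+\frac{\omega^4\gamma_1^2\gamma_2^2}{V^2},\qquad
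q_\omega^2=c\,|\omega|\left(\frac1{\sigma_1^{xx}}+\frac1{\sigma_2^{xx}}\right).
\end{equation}
The last term is positive, and at fixed $q/q_\omega$ it is of order
$q_\omega^2$. By dominated convergence it can be dropped. The region $q<Q$
then contributes
\begin{equation}
c^2z_1(0)z_2(0)\int_0^Q\frac{dq}q\,\frac{q^4}{q^4+q_\omega^4}
\simeq c^2z_1(0)z_2(0)\ln\frac Q{q_\omega}.
\end{equation}
Since $\chi_{12}(q\to0)=c$, the function $J(\omega)$ equals the static
integral with lower limit $q_\omega$, up to terms that vanish with $\omega$.

It remains to average $\ln|\omega|$. With $x=|\omega|/T$, the weight is
proportional to $x^2e^x/(e^x-1)^2$, and
$\int_0^\infty dx\,x^re^x/(e^x-1)^2=\Gamma(r+1)\zeta(r)$. The logarithmic
derivative at $r=2$ shows that $|\omega|$ is to be replaced by $a_0T$, where
\begin{equation}
\ln a_0=\frac32-\gamma_E+\frac{\dot\zeta(2)}{\zeta(2)}\approx0.353 .
\end{equation}
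Here $\gamma_E$ is Euler's constant and $\dot\zeta=d\zeta/dr$. The total
weight is $8\pi^2T^3/3$, which gives Eqs.~(\ref{drag}) and (\ref{qT}).

\section{Nonlocal conductivity for a circular Fermi line}
\label{app:sigma}

These are standard linear-response calculations, included to make
Eq.~(\ref{drag}) explicit. Let $\theta$ be the angle between $\kk$ and $\q$,
and let $Ce^{il\theta}=\eta_le^{il\theta}$, so that $\eta_0=0$ and
$\eta_1=1/\ell$. The angular average $h_0$ of $h_{\q}$ equals $\gamma$.

At $B=0$, Eq.~(\ref{h}) reads
$\eta_lh_l+\frac{iq}2(h_{l-1}+h_{l+1})=\delta_{l0}/N$, with $h_{-l}=h_l$. For
$l\ge1$ it is solved by $h_l=-iqh_{l-1}/2x_l$, where
$x_l=\eta_l+q^2/4x_{l+1}$. The equation for $l=0$ then gives
\begin{equation}
\frac1{\sigma_L}=q^2h_0=\frac{2x_1}N,\qquad
z=\frac2N\left[\frac p\ell
+\cfrac{q^2/4}{\eta_2+\cfrac{q^2/4}{\eta_3+\cdots}}\right].
\end{equation}

For angle-independent scattering, $Ch=(h-h_0)/\ell$. At any $B$ we then have
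$h_{\q}=(N^{-1}+h_0/\ell)\,y$, where
$(iq\cos\theta-r_c^{-1}\partial_\theta+\ell^{-1})y=1$. Integration along the
cyclotron orbit gives
\begin{equation}
y(\theta)=\int_0^\infty\!dx\;
e^{-x/\ell-2iqr_c\sin\alpha\,\cos(\theta+\alpha)},\qquad\alpha=\frac x{2r_c}.
\end{equation}
The angular averages of $y$, $y\cos\theta$ and $y\sin\theta$ are, respectively,
$\ell A$, $(1-A)/iq$ and $-i\ell\,\partial_qA/2r_c$, where
\begin{equation}
A=\int_0^\infty\frac{dx}\ell\,e^{-x/\ell}J_0(2qr_c\sin\alpha)
=\sum_{l=-\infty}^\infty\frac{J_l^2(qr_c)}{1+l^2\ell^2/r_c^2}.
\end{equation}
Hence $h_0=\ell A/N(1-A)$, and Eq.~(\ref{sigmaq}) gives
\begin{equation}
\frac1{\sigma_L}=\rho_0\,\frac{q^2\ell^2A}{2(1-A)},\qquad
\frac{\sigma_T}{\sigma_L}=\frac\ell{2r_c}\,\frac{q\,\partial_qA}{1-A}.
\end{equation}
The function $A$ is even in $B$ and equals $(1+q^2\ell^2)^{-1/2}$ at $B=0$.
Inserting this value into Eq.~(\ref{z}) gives Eq.~(\ref{zexp}).

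\begin{thebibliography}{99}
\bibitem{gramila} T. J. Gramila, J. P. Eisenstein, A. H. MacDonald,
L. N. Pfeiffer, and K. W. West, Phys. Rev. Lett. {\bf 66}, 1216 (1991).
\bibitem{fhjk} K. Flensberg, B. Y.-K. Hu, A.-P. Jauho, and J. M. Kinaret,
Phys. Rev. B {\bf 52}, 14761 (1995); arXiv:cond-mat/9504092.
\bibitem{ko} A. Kamenev and Y. Oreg, Phys. Rev. B {\bf 52}, 7516 (1995).
\bibitem{review} B. N. Narozhny and A. Levchenko, Rev. Mod. Phys. {\bf 88},
025003 (2016).
\bibitem{js} A.-P. Jauho and H. Smith, Phys. Rev. B {\bf 47}, 4420 (1993).
\bibitem{zm} L. Zheng and A. H. MacDonald, Phys. Rev. B {\bf 48}, 8203 (1993).
\bibitem{ntgo} B. N. Narozhny, M. Titov, I. V. Gornyi, and P. M. Ostrovsky,
Phys. Rev. B {\bf 85}, 195421 (2012).
\bibitem{carrega} M. Carrega {\it et al.}, New J. Phys. {\bf 14}, 063033
(2012).
\bibitem{ap} B. Amorim and N. M. R. Peres, J. Phys.: Condens. Matter {\bf 24},
335602 (2012); arXiv:1203.6777.
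\bibitem{nas} B. N. Narozhny, I. L. Aleiner, and A. Stern, Phys. Rev. Lett.
{\bf 86}, 3610 (2001).
\bibitem{voss} F. von Oppen, S. H. Simon, and A. Stern, Phys. Rev. Lett.
{\bf 87}, 106803 (2001).
\bibitem{gmvo} I. V. Gornyi, A. D. Mirlin, and F. von Oppen, Phys. Rev. B
{\bf 70}, 245302 (2004); arXiv:cond-mat/0406176.
\bibitem{lev26} A. Levchenko, arXiv:2612.35669 (2026).
\bibitem{cal} W. Chen, A. V. Andreev, and A. Levchenko, Phys. Rev. B {\bf 91},
245405 (2015).
\bibitem{us} I. Ussishkin and A. Stern, Phys. Rev. B {\bf 56}, 4013 (1997).
\bibitem{hwang} E. H. Hwang, S. Das Sarma, V. Braude, and A. Stern, Phys. Rev.
Lett. {\bf 90}, 086801 (2003).
\bibitem{asgari} R. Asgari, B. Tanatar, and B. Davoudi, Phys. Rev. B {\bf 77},
115301 (2008).
\bibitem{pippard} A. B. Pippard, Proc. R. Soc. London A {\bf 257}, 165 (1960).
\bibitem{pk} R. E. Prange and L. P. Kadanoff, Phys. Rev. {\bf 134}, A566
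(1964).
\bibitem{pn} D. Pines and P. Nozi\`eres, {\it The Theory of Quantum Liquids},
Vol.~I (Benjamin, New York, 1966).
\bibitem{weinreich} G. Weinreich, Phys. Rev. {\bf 107}, 317 (1957). For the
acoustoelectric current of a layer with a local conductivity, see
V. I. Fal'ko, S. V. Meshkov, and S. V. Iordanskii, Phys. Rev. B {\bf 47}, 9910
(1993).
\bibitem{bkm} M. C. B{\o}nsager, Y. B. Kim, and A. H. MacDonald, Phys. Rev. B
{\bf 62}, 10940 (2000).
\bibitem{phos} S. Saberi-Pouya, T. Vazifehshenas, {\it et al.},
arXiv:1602.00338 (2016).
\bibitem{hu} B. Y.-K. Hu, Phys. Scr. {\bf T69}, 170 (1997).
\bibitem{lk} A. Levchenko and A. Kamenev, Phys. Rev. Lett. {\bf 100}, 026805
(2008).
\end{thebibliography}
\end{document}
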